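\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\mv}{\mathfrak M_v}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\baselineskip=16pt

\title[Stable sheaves over elliptic surfaces]{On the existence and irreducibility of moduli of sheaves over elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank, which Chern classes are realized by stable sheaves on a very general elliptic surface over $\PP^1$ with a section and $p_g>0$, polarized near the fiber class. We also prove an optimal irreducibility bound for the moduli spaces, valid for arbitrary singular fibers and Picard rank. Neither result requires the rank to be prime to the fiber degree.
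\end{abstract}
\maketitle

\section{Introduction}

Let $\pi:X\to\PP^1$ be a relatively minimal complex elliptic surface with a section $\sigma$ and fiber class $f$, and assume that
$$e=\chi(\cO_X)=p_g+1\geq 2.$$
Then $K_X=(e-2)f$ and $\sigma^2=-e$. The surface is a $K3$ if $e=2$, and has Kodaira dimension one otherwise. Given a class $v=(r,c_1,\chi)$ with $r>0$, we write $\mv$ for the moduli space of Gieseker stable sheaves of class $v$. The polarization will always be {\it suitable}, of the form $H=H_0+Nf$ with $N\gg0$. A torsion free sheaf of class $v$ is then stable, semistable or $\mu$-stable exactly when it is semistable on the generic fiber, and the defining inequality holds for the saturated subsheaves having the same slope on the fibers; see \cite[4.C and 5.3]{HL}.

Two numbers govern the geometry of $\mv$. The first is the integer $n$ given by
$$(r,\,c_1\cdot f)=n\,(r_0,d_0),\qquad r_0>0,\quad \gcd(r_0,d_0)=1.$$
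The second is the rational number $\ell$ for which $\chi(v,v)=n^2e-2n\ell$. The expected dimension of $\mv$ is thus
$$d=2rc_2-(r-1)c_1^2-(r^2-1)e=2n\ell-(n^2-1)e.$$
If $c_1=0$, then $n=r$ and $\ell=c_2$.

The basic problem is to decide when $\mv$ is nonempty, and when it is irreducible of dimension $d$. On any surface, both properties hold for large $c_2$ \cite{GL}, \cite{O1}. O'Grady raised the question of sharp bounds in \cite{O2}. For minimal surfaces of general type he asked whether $c_2-\frac{r-1}{2r}c_1^2>r(p_g+1)$ guarantees a reduced moduli space of the expected dimension. Complete answers in all ranks are known for several kinds of surfaces of Kodaira dimension at most zero, among them the plane \cite{DL}, Hirzebruch surfaces \cite{CH}, and $K3$ surfaces \cite{M2}, \cite{Y2}.

For elliptic surfaces, the case $n=1$ was solved by Friedman \cite{F2} in rank two, and by Bridgeland \cite{B} and Yoshioka \cite{Y1} in higher rank. There $\mv$ is smooth and birational to a Hilbert scheme of points. When $n>1$ the sheaves can be obstructed. Friedman \cite{F1} analyzed rank two bundles with trivial determinant on generic surfaces. In higher rank, the sheaves are known to correspond to sheaves on spectral curves \cite{FMW}, \cite{HM}, \cite{Y2}, \cite{Y3}. This correspondence does not by itself answer either question, because the spectral curves can be nonreduced, and for small $\ell$ all of them may be.

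We treat the case $n>1$ here. Section 2 contains two estimates for one-dimensional sheaves and their supports. They are used in Section 3 to prove Theorem \ref{irr}: for every $X$ and every $c_1$, the moduli space is irreducible and generically smooth of dimension $d$ once
$$\ell\geq n(p_g+1)\quad\text{and}\quad \ell>(n+1)p_g.$$
Reducible fibers are handled by adapting the Fourier-Mukai kernel to $v$.

Theorem \ref{ex}, in Section 4, solves the existence problem for $c_1\in\ZZ\sigma+\ZZ f$. This covers all classes when $X$ is very general \cite{Cox}. For $n>1$, stable sheaves exist if and only if $\ell>n$, or $\ell=n$ and $v$ is primitive. The criterion does not involve $p_g$, so the expected dimension may be arbitrarily negative. We also determine when $\mu$-stable vector bundles exist.

Section 5 concerns $c_1=0$ and $p_g\geq2$. We show that both inequalities of Theorem \ref{irr} are necessary, and we find the exact replacement of the second one for $\mu$-stable vector bundles. It turns out that the elliptic analogue of O'Grady's bound fails for vector bundles in each rank $r\geq3$.

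\section{One-dimensional sheaves and their supports}

We write $X_t$ for the fiber over $t\in\PP^1$, and $E_t$ for the restriction of a sheaf $E$ to it. For a divisor $D$ with $D\cdot f=m>0$, define $\ell(D)$ by
$$D^2=2m\,\ell(D)-m^2e.$$
If $D'\cdot f=m'>0$, the Hodge index theorem gives $(m'D-mD')^2\leq0$, that is,
\begin{equation}\label{hodge}
D\cdot D'\geq m\,\ell(D')+m'\ell(D)-mm'e.
\end{equation}
Let $Z$ be an integral curve with $Z\cdot f=m>0$. By adjunction $Z^2\geq-2-m(e-2)$, so $\ell(Z)\geq0$. If $Z$ moves, then $m\geq2$ and $\ell(Z)>0$. In this case both $\cO_Z(Z)$ and $\omega_Z(-Z)=K_X|_Z$ have sections, and Clifford's inequality for integral curves yields
\begin{equation}\label{cliff}
\dim|Z|\leq \frac{Z^2}{2}+1=m\,\ell(Z)-\frac{m^2e}{2}+1.
\end{equation}

\begin{lemma}\label{lin}
Let $C$ be a divisor with $C\cdot f=n\geq2$, having nonnegative degree on every component of every fiber.
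\begin{enumerate}
\item[(i)] Let $\sum n_iZ_i+\Gamma$ belong to $|C|$, where the $Z_i$ are integral and horizontal, and $\Gamma$ is vertical and contains $u$ full fibers, counted with multiplicity. Then
$$u+\sum n_i\,\ell(Z_i)\leq\ell(C).$$
\item[(ii)] If $\ell(C)\geq ne$, then $\cO(C)$ is globally generated and has no higher cohomology. The general curve in $|C|$ is smooth and irreducible, and
$$\dim|C|=n\,\ell(C)-\kappa(n),\qquad\text{where}\quad \kappa(n)=\frac{n^2e+n(e-2)}{2}-e+1.$$
\end{enumerate}
\end{lemma}

\proof Put $D=\sum n_iZ_i$. As $\Gamma^2\leq0$ and $C\cdot\Gamma\geq nu$, we have $D^2\leq C^2-2nu$. On the other hand, \eqref{hodge} gives $D^2\geq2n\sum n_i\ell(Z_i)-n^2e$. This proves (i).

In (ii), inequality \eqref{hodge} shows that $C$ is nef. It is enough to prove $H^1(I_x(C))=0$ for all $x\in X$, since the rest follows from Serre duality, Riemann-Roch and Bertini. We use Reider's method \cite{R}. A nonzero $H^1$ gives a nonsplit extension
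$$0\to\cO\to G\to I_x(M)\to0,\qquad M=C-K_X.$$
Here $M^2\geq n^2e-2n(e-2)\geq4n>4c_2(G)$. By Bogomolov's theorem \cite[7.3.3]{HL}, the sheaf $G$ has a saturated subsheaf of rank one and determinant $M-B$, with $M-2B$ in the positive cone. Hence $j=B\cdot f<n/2$, and the subsheaf must inject into $I_x(M)$. So $B$ is effective, and $B\neq0$ because the extension does not split. Moreover
$$1=c_2(G)\geq(M-B)\cdot B=C\cdot B-B^2-j(e-2).$$
We claim that the right side is at least $2$. If $j=0$, then either $B^2\leq-2$, or $B$ is a sum of fibers and $C\cdot B\geq n$. If $j>0$, the inequality $(nB-jC)^2\leq0$ gives
$$C\cdot B-B^2\geq\Big(1-\frac{2j}{n}\Big)C\cdot B+\frac{j^2}{n^2}\,C^2\geq j^2e\geq j(e-2)+2.$$
This is the desired contradiction. \qed

\vskip.1in

The support of a pure one-dimensional sheaf will mean its Fitting divisor. The next lemma bounds the number of sheaves with a given support. The argument is a version, for a degenerate two-form, of the isotropy of the global nilpotent cone \cite{G}. Related estimates were obtained by Yuan \cite{Yu}.

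\begin{lemma}\label{iso}
Let $\mathcal F$ be a flat family of pure one-dimensional sheaves on $X$ with determinant $C$, over an irreducible variety $S$. Let $b$ be the dimension of the image of the support map $S\to|C|$. Let $F$ be a general member of the family, and set $a=\dim\End(F_t)$ for general $t$. Then the Kodaira-Spencer map at $F$ has rank at most
$$b+\hom(F,F)+\frac{C^2+(e-2)a}{2}.$$
\end{lemma}

\proof Passing to a general fiber of the support map lowers the rank by at most $b$. We may thus assume that the support is constant, and that $S$ is smooth and affine. Take $0\neq\omega\in H^0(K_X)$ whose divisor $\Sigma$ consists of $e-2$ general fibers, and consider Mukai's form \cite{M1}
$$\tau(\xi,\xi')=\int_X\omega\wedge\operatorname{tr}(\xi\circ\xi'),\qquad \xi,\xi'\in\Ext^1(F,F).$$

Its pullback to $S$ is obtained from a K\"unneth component of $\operatorname{ch}_2(\mathcal F)$ in Hodge cohomology \cite[10.1 and 10.3]{HL}, so it depends additively on the class of $\mathcal F$ in $K(S\times X)$. This class is a combination of sheaves $(1\times\nu)_\star\mathcal G$, where $\nu:Z\to X$ is the normalization of a component of the support and $\mathcal G$ is a vector bundle on $S\times Z$. For such a family, the product of two Kodaira-Spencer classes comes from $\Ext^2_Z(\mathcal G_s,\mathcal G_s)=0$. The image of the Kodaira-Spencer map of $\mathcal F$ is therefore isotropic.

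By Serre duality, the radical of $\tau$ is the kernel of the last arrow in
$$0\to\Hom(F,F)\to\Hom(F,F\otimes K_X)\to\Hom(F,F|_\Sigma)\to\Ext^1(F,F)\to\Ext^1(F,F\otimes K_X).$$
It has dimension $(e-2)a-\ext^2(F,F)+\hom(F,F)$. An isotropic subspace has dimension at most the average of this number and of
$$\ext^1(F,F)=C^2+\hom(F,F)+\ext^2(F,F).$$
The lemma follows. \qed

\section{Irreducibility}

In this section the singular fibers of $X$ and the class $c_1$ are arbitrary.

\begin{theorem}\label{irr}
Assume that $n\geq2$ and $\ell\geq n(p_g+1)$.
\begin{enumerate}
\item[(i)] The space $\mv$ has a generically smooth component of dimension $d$ whose general point is a $\mu$-stable vector bundle. This component is birational to a relative Picard variety over a complete linear system.
\item[(ii)] If also $\ell>(n+1)p_g$, this component is dense in the moduli space of semistable sheaves of class $v$, and $\mv$ is an integral local complete intersection.
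\end{enumerate}
\end{theorem}

\proof After twisting by a multiple of $H$, we may assume that $c_1$ is ample. At the end of the proof we construct an elliptic surface $Y\to\PP^1$, isomorphic to $X$, and a relative Fourier-Mukai equivalence
$$\Phi:\mathbf D(Y)\to\mathbf D(X).$$
For $y$ in a smooth fiber $Y_t$, the sheaf $P_y=\Phi(\cO_y)$ is a stable bundle of rank $r_0$ and degree $d_0$ on $X_t$. The equivalence has the following properties.
\begin{enumerate}
\item[(a)] The class $\Phi^{-1}(v)$ has rank zero. Its determinant $C$ satisfies $C\cdot f=n$ and $\ell(C)=\ell$, and has nonnegative degree on all fiber components.
\item[(b)] If $E$ is torsion free, and semistable of slope $d_0/r_0$ on the generic fiber, then $\Phi^{-1}(E)$ is a pure one-dimensional sheaf.
\item[(c)] If $L$ is a line bundle on a smooth irreducible horizontal curve $Z\subset Y$, then $\Phi(L)$ is a vector bundle. It is semistable on the generic fiber, and has no proper nonzero saturated subsheaf of fiber slope $d_0/r_0$.
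\end{enumerate}

We first derive the theorem from these properties. By (c), line bundles $L$ of the appropriate degree on smooth curves $Z\in|C|$ transform into $\mu$-stable bundles of class $v$. Since $\Phi$ and its inverse respect flat families, (b) and Lemma \ref{lin} identify the relative Picard variety of these curves with a nonempty irreducible open set $\mv^\circ\subset\mv$. As $H^1(K_Y-C)=0$, we find
$$\ext^2(L,L)=h^0(K_Y|_Z)=p_g.$$
So the traceless obstruction space of $\Phi(L)$ vanishes, and $\mv^\circ$ is smooth of dimension $d$. This proves (i).

Let $Q$ be the open set of the Quot scheme whose quotient by $GL_h$ is the moduli space of semistable sheaves. Let $S$ be a component of $Q$, with its reduced structure, which does not meet the preimage of $\mv^\circ$. Let $E$ be its general member, and put $F=\Phi^{-1}(E)$. Deformation theory gives $\dim S\geq h^2+d-1$, cf. \cite[4.5]{HL}. The kernel of the Kodaira-Spencer map of $Q$ has dimension $h^2-\hom(E,E)$, and $d=C^2+e$. Applying Lemma \ref{iso} to the transformed family, we obtain
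\begin{equation}\label{lower}
b\ \geq\ b_0(a):=n\ell-\frac{n^2e}{2}+e-1-\frac{(e-2)a}{2}.
\end{equation}

Write the support of $F$ as $\sum n_iZ_i+\Gamma$, as in Lemma \ref{lin}, with the $Z_i$ distinct. Set $m_i=Z_i\cdot f$. A general $F_t$ has length $n_i$ at each of the $m_i$ points of $Z_i\cap Y_t$, so
$$a\leq\sum n_i^2m_i\leq n^2.$$
If all $n_i=1$, then $b\geq b_0(n)=\dim|C|$, against the choice of $S$. Hence some $n_i\geq2$. Curves whose decomposition has the given numerical type depend on at most $u+\sum\dim|Z_i|$ parameters. By Lemma \ref{lin}(i),
\begin{equation}\label{upper}
b\leq\lambda\ell,\qquad \lambda=\max\left\{1,\ \frac{\dim|Z_i|}{n_i\,\ell(Z_i)}\ \text{ for those } Z_i \text{ which move}\right\}.
\end{equation}

We show that $\lambda=1$. Suppose instead that the maximum is attained at a moving component $Z$, of multiplicity $\nu$ and fiber degree $m\geq2$. With $k=n-\nu m$, we have $a\leq\nu^2m+k^2$ and $\nu\,\ell(Z)\leq\ell$.

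If $\nu\geq2$, then \eqref{cliff} gives $\lambda\ell\leq m\ell/2-m^2e/2+1$. Using $\ell\geq ne$, we get
$$b_0(a)-\lambda\ell\geq\frac e2\,(n^2-nm+m^2-a)+a+e-2.$$
This is positive, since $n^2-nm+m^2-k^2\geq(\nu^2-\nu+1)m^2\geq\nu^2m$.

If $\nu=1$, then $k\geq2$, because another component is multiple. We claim that
$$\lambda\leq m-\frac{\kappa(m)}{\ell}.$$
For $\ell(Z)\geq me$, this follows from Lemma \ref{lin}(ii) applied to $Z$. For $\ell(Z)<me$, inequality \eqref{cliff} gives $\lambda\leq m-(m^2e/2-1)/(me)$. The claim then follows from $\ell\geq(m+2)e$ and
$$(m+2)\Big(\frac{m^2e}{2}-1\Big)-m\,\kappa(m)=\frac{m^2(e+2)}{2}+m(e-2)-2>0.$$
Consequently
$$b_0(a)-\lambda\ell\geq b_0(m+k^2)-m\ell+\kappa(m)=k(\ell-ne)+k^2>0.$$
Both cases contradict \eqref{lower} and \eqref{upper}. Thus $\lambda=1$ and $b_0(a)\leq\ell$.

A sheaf of length $n$ on a smooth curve is either of the form $\cO_y^{\oplus n}$, or its endomorphisms have dimension at most $(n-1)^2+1$. The second possibility is ruled out for $F_t$ by
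$$b_0\big((n-1)^2+1\big)-\ell=(n-1)(\ell-ne+n-1)>0.$$
We have proved, using only $\ell\geq ne$, that the support of $F$ is $nZ+\Gamma$ for a section $Z$, and that
\begin{equation}\label{extra}
E_t\cong P_{Z\cap Y_t}^{\oplus n}\ \text{ for general } t,\qquad n\ell-(n^2-1)p_g\leq b\leq\ell.
\end{equation}
This is impossible when $\ell>(n+1)p_g$. In that case $Q$ is irreducible. Having the expected dimension, $\mv$ is a local complete intersection \cite[4.5.8]{HL}. It is reduced because it is generically smooth. This proves (ii).

\vskip.1in

It remains to construct $\Phi$. Put $\beta=c_1/r$. For a sheaf $G$ supported on fibers, set
$$\theta(G)=\chi(G)-\beta\cdot c_1(G)=\frac1r\,\chi(v,G).$$
Choose an ample divisor $A$, with $A\cdot f$ prime to $d_0$, such that $\beta'=d_0A/(r_0\,A\cdot f)$ is very close to $\beta$. Precisely, we ask that $|(\beta-\beta')\cdot D|<1/r$ for the finitely many classes of divisors $D$ with $0\leq D\leq r_0X_t$ for some $t$. Such an $A$ is obtained by adding a bounded multiple of $\sigma$ to a large multiple of $c_1$.

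Let $Y=J_X(r_0,d_0)$ be Bridgeland's moduli space of $A$-stable fiber sheaves with determinant $r_0f$ and Euler characteristic $d_0$. The following is proved in \cite[Sections 4 and 5]{B}. The space $Y$ is a relatively minimal elliptic surface. There is a universal sheaf $\mathcal P$ on $X\times Y$, flat over both factors, whose restrictions to the slices are pure and supported on fibers. It defines an equivalence $\Phi$, compatible with restriction to smooth fibers, which acts on rank and fiber degree by a matrix in $SL_2(\ZZ)$ taking $(0,1)$ to $(r_0,d_0)$. The determinant and the section identify the generic fibers of $Y$ and $X$ \cite{At}, so $Y\cong X$.

A subsheaf $P'\subset P_y$ satisfies $\chi(P')\leq\beta'\cdot c_1(P')$, hence $\theta(P')<1/r$. Since $r\theta$ is an integer, $\theta(P')\leq0=\theta(P_y)$. In other words, all the sheaves $P_y$ are $\beta$-semistable.

In (a), the rank and the fiber degree are read off from the matrix, and $C^2=-\chi(v,v)$. Let $R$ be a component of a fiber of $Y$, and let $p:X\times R\to X$ be the projection. For a sufficiently ample line bundle $L$ on $R$, the transform
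$$G=\Phi(L)=p_\star(\mathcal P|_{X\times R}\otimes L)$$
is a sheaf, and $C\cdot R=-\chi(\Phi^{-1}(v),L)=-r\,\theta(G)$. Suppose that $\theta(G)>0$. Then $G$ has a nonzero subsheaf $G'$ which is either zero-dimensional, or $\beta$-semistable with $\theta(G')>0$. Thus $\Hom(G',P_y)=0$ for all $y$. The map
$$p^\star G'\to\mathcal P|_{X\times R}\otimes L$$
adjoint to the inclusion therefore vanishes on every slice $X\times\{y\}$. By generic flatness of the cokernel, its image is torsion over $R$. The target is flat over $R$, so the map is zero, which is absurd. Hence $C\cdot R\geq0$.

In (b), the groups $\Hom(\cO_y,\Phi^{-1}(E)[i])=\Ext^i(P_y,E)$ vanish for $i\neq1,2$, as $E$ is torsion free. So $\Phi^{-1}(E)$ is a complex of vector bundles in degrees $-1$ and $0$. If $t$ is general and $P_y$ is not a Jordan-H\"older factor of $E_t$, all the groups vanish. The differential is thus generically bijective. It is then injective, with pure one-dimensional cokernel.

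In (c), the sheaves $L$ and $\mathcal P|_{\{x\}\times Y}$ are Cohen-Macaulay, and their supports meet properly for each $x\in X$. Their derived tensor product is therefore a sheaf of finite length, which shows that $\Phi(L)$ is locally free. On a general fiber, $\Phi(L)$ is the sum of the $P_y$ with $y\in Z\cap Y_t$. Finally, by (b), a proper nonzero saturated subsheaf of the same fiber slope would express $L$ as an extension of two nonzero pure one-dimensional sheaves. This cannot happen, as $Z$ is integral. \qed

\section{Existence}

For torsion free sheaves $E,E'$, restriction to a general fiber gives
\begin{equation}\label{res}
\hom(E,E'(jf))\leq\hom(E,E'((j-1)f))+\hom(E_t,E'_t).
\end{equation}
If $E$ is stable of class $v$, it follows that $\ext^2(E,E)\leq1+(e-2)n^2$. Thus $\chi(v,v)\leq2+(e-2)n^2$, or
\begin{equation}\label{mukai}
\ell\geq n-\frac1n.
\end{equation}
For $e=2$ this is Mukai's inequality \cite{M2}. We now assume that
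$$c_1\in\ZZ\sigma+\ZZ f,$$
and refine \eqref{mukai} to an exact criterion.

\subsection{The model bundles}
For each rational number $\mu=d_0/r_0$ we use a bundle $V_\mu$ of rank $r_0$ and fiber degree $d_0$, of a kind familiar from \cite{FMW} and \cite{Y1}. It is pulled back from the Weierstrass model of $X$, where it is stable on every fiber. We recall the construction on that model, whose fibers are integral.

For $\mu\in\ZZ$, take $\cO(\mu\sigma)$. Otherwise write $(r_0,d_0)=(r_1,d_1)+(r_2,d_2)$ with $r_i>0$ and $r_1d_2-r_2d_1=1$, and set $\mu_i=d_i/r_i$. No fraction with denominator less than $r_0$ lies strictly between $\mu_1$ and $\mu_2$. On each fiber, $V_{\mu_2}^\vee\otimes V_{\mu_1}$ has $h^0=0$ and $h^1=1$. For a unique $j$, there is therefore an extension
\begin{equation}\label{farey}
0\to V_{\mu_1}\to V_\mu\to V_{\mu_2}(jf)\to0
\end{equation}
which splits on no fiber. A stable destabilizing subsheaf on a fiber would have slope at least $\mu_2$, and would split the extension. So $V_\mu$ is stable on all fibers. Its traceless endomorphisms have no cohomology on the fibers, whence $\chi(V_\mu,V_\mu)=e$.

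Let $V$ be the twist of $V_{d_0/r_0}$ by a multiple of $f$ for which
$$v=n[V]-(0,\rho f,\delta),\qquad 0\leq\rho<r.$$
Expanding $\chi(v,v)$, we find
$$\ell=r_0\delta-d_0\rho\in\ZZ,\qquad \chi(V,v)=ne-\ell.$$
When $r_0=1$, the condition $\rho=0$ means that $r$ divides $c_1$.

\begin{theorem}\label{ex}
Let $c_1\in\ZZ\sigma+\ZZ f$.
\begin{enumerate}
\item[(i)] The space $\mv$ is nonempty if and only if $\ell>n$, or $\ell=n$ and $v$ is primitive, or $(n,\ell)=(1,0)$.
\item[(ii)] Let $r\geq2$ and $\mv\neq\emptyset$. If $n\geq2$, $\rho=0$ and $\ell<2n$, no sheaf of class $v$ is $\mu$-stable. In all other cases $\mv$ contains a $\mu$-stable vector bundle.
\end{enumerate}
\end{theorem}

The sheaves will be modifications of $V^{\oplus n}$ along one or two smooth fibers. They come from the next lemma, which for $r_0=1$ is close to results of Lange and Newstead on coherent systems \cite{LN}.

\begin{lemma}\label{curve}
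Let $X_t$ be a smooth fiber and $W$ a vector space of dimension $n$. Let $\rho,\delta$ be any integers with $0\leq\rho<nr_0$ and $\ell:=r_0\delta-d_0\rho\geq n$. There is a quotient $V_t\otimes W\to T$ of rank $\rho$ and degree $\delta$, locally free if $\rho>0$, with the following property. For every subspace $U\subset W$ of dimension $0<k<n$, the image $T_U$ of $V_t\otimes U$ satisfies
$$\rk T_U\geq\frac{k\rho}{n}\quad\text{if }\rho>0,\qquad\qquad \deg T_U\geq\frac{k\delta}{n}\quad\text{if }\rho=0.$$
Equality holds for only finitely many $U$, and for none if $\ell>n$ or $\gcd(\rho,\delta)=1$.
\end{lemma}

\proof We work on $X_t$ and write $V$ for $V_t$. Note first that $V$ has a subsheaf of any rank $0<r'\leq r_0$ and any degree $d'$ with $d'/r'<d_0/r_0$. This is clear if $r'=r_0$. Otherwise $d'/r'\leq\mu_1$, and we use induction and \eqref{farey}. If $r'\leq r_1$, the subsheaf is found in $V_{\mu_1}$. If $r'>r_1$, we take the preimage of a subsheaf of $V_{\mu_2}$ of rank $r'-r_1$ and degree $d'-d_1$.

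Let $j=\lfloor\rho/r_0\rfloor+1\leq n$, and choose $N_0\subset V$ of rank $jr_0-\rho$ and degree $jd_0-\delta$. This is possible since $\ell>0$. As $V$ is simple, $\Hom(V,N_0)=0$, and so $\hom(N_0,V)=\ell$. Complete the inclusion to $j$ independent maps. The cokernel $T_0$ of $N_0\to V^{\oplus j}$ has $\Hom(T_0,V)=0$, and so $\hom(V,T_0)=\ell$. Complete the $j$ independent maps $V\to T_0$ to $n$ independent ones. We obtain a sequence
$$0\to N\to V\otimes W\to T\to0,\qquad \Hom(V,N)=\Hom(T,V)=0,$$
with $T$ of the required rank and degree.

By duality, $\Ext^1(N,V)=\Ext^1(V,T)=0$. Hence $\Ext^1(N,T)=0$, and $\Hom(N,T)$ surjects onto both $\Ext^1(N,N)$ and $\Ext^1(T,T)$. The Quot scheme is thus smooth at this point, and gives complete families of deformations of $N$ and of $T$. After deforming, we may assume that $N$ is semistable, and that $T$ is a sum of pairwise nonisomorphic stable sheaves of the same slope \cite{At}. For $\rho=0$ this means a sum of distinct points. Keeping $T$ fixed, we may further take $W\subset\Hom(V,T)$ transverse to the finitely many subspaces $\Hom(V,T')$, where $T'$ is a partial sum.

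Put $\rho'=\rk T_U$ and $\ell'=\chi(V,T_U)$. The semistability of $T$, and that of $N$ applied to $N\cap(V\otimes U)$, give
$$\rho\ell'\leq\rho'\ell,\qquad (kr_0-\rho')\ell\leq(nr_0-\rho)\ell'.$$
Adding these yields $\ell'\geq k\ell/n$, and both inequalities of the lemma follow. In case of equality, $\ell'=k\ell/n$ and $T_U$ is a proper nonzero partial sum, so $\gcd(\rho,\delta)>1$. By transversality,
$$k\leq\dim\big(W\cap\Hom(V,T_U)\big)=n-\ell+\ell'=k-(\ell-n)\Big(1-\frac kn\Big).$$
Thus $\ell=n$ and $U=\Hom(V,T_U)$. \qed

\subsection{Proof of Theorem \ref{ex}}
We begin with the constructions. If $(n,\ell)=(1,0)$, then $v=[V]$, and $V$ is $\mu$-stable. In the other cases of (i), either $\ell>n$ or $\gcd(\rho,\delta)=1$. Indeed, when $\ell=n$, a common factor of $\rho$ and $\delta$ divides $n$, and so divides $v$. The inequalities of Lemma \ref{curve} are therefore strict. Set
$$E=\ker(V\otimes W\to T).$$
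This sheaf has class $v$, and is locally free if $\rho>0$. Its saturated subsheaves of fiber slope $d_0/r_0$ are
$$E'=\ker(V\otimes\pi^\star\mathcal U\to T_U),$$
where $\mathcal U\subset W\otimes\cO_{\PP^1}$ is a subbundle with fiber $U$ at $t$. If $\mathcal U$ has rank $0<k<n$, then $\mu_H(E')-\mu_H(E)$ is a positive multiple of
$$r_0\deg\mathcal U-\rk T_U+\frac{k\rho}{n}.$$
This is negative unless $\rho=0$ and $\mathcal U$ is constant. In that case $\chi(E')/k<\chi(E)/n$ by the lemma. So $E$ is stable, and it is $\mu$-stable if $\rho>0$.

Next let $\rho=0$, $r\geq2$ and $\ell\geq2n$. The last condition is automatic if $n=1$ and $\ell>0$, because $r_0$ divides $\ell$. Choose a solution of $r_0\delta_1-d_0\rho_1=n$ with $0<\rho_1<r$, and put
$$(\rho_2,\delta_2)=(r-\rho_1,\ \delta+nd_0-\delta_1),\qquad\text{so that}\quad r_0\delta_2-d_0\rho_2=\ell-n\geq n.$$
Lemma \ref{curve} gives bundles $T_1,T_2$ on two different fibers. Moving one of the two quotients by a general element of $GL(W)$, we arrange that no $U$ gives equality for both. The kernel of $V(f)\otimes W\to T_1\oplus T_2$ is a vector bundle of class $v$, and the same slope calculation shows that it is $\mu$-stable.

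\vskip.1in

We turn to the obstructions. Let $\rho=0$ and $n\geq2$, and let $E$ be $\mu$-stable. Since $V$ is stable on the generic fiber, a nonzero map $V\to E$ is injective, and a nonzero map $E\to V$ is generically surjective. Neither exists, as $\mu_H(V)=\mu_H(E)$. By \eqref{res},
$$ne-\ell=\chi(V,E)\leq\hom(E,V\otimes K_X)\leq(e-2)n.$$
Thus $\ell\geq2n$, as asserted in (ii).

In view of \eqref{mukai}, it remains to show that $v$ is primitive if $\ell=n$ and a stable sheaf $E$ exists. Stability and the normalization $0\leq\rho<r$ give
$$\Hom(V,E)=\Hom(E,V(-f))=0.$$
By \eqref{res}, $\hom(E,V(jf))\leq(j+1)n$ for $j\geq0$. Since $\chi(V,E)=(e-1)n$, equality holds for $0\leq j\leq e-2$, and $\Ext^1(V,E)=0$. In particular $\Hom(E,V)\to\Hom(E_t,V_t)$ is an isomorphism of $n$-dimensional spaces for general $t$. With $W=\Hom(E,V)^\vee$, we get an exact sequence
$$0\to E\to V\otimes W\to T\to0,$$
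where $T$ has class $(0,\rho f,\delta)$ and $W=\Hom(V,T)$. An endomorphism of $T$ acts on $W$, and hence on $E$. It acts by a scalar on $E$, therefore on $V\otimes W$, and therefore on $T$. So $T$ is simple.

If $\rho=0$, this forces $\delta=1$. If $\rho>0$, then $T$ is pure and lies on a single fiber, with $\ext^1(T,T)=2$ and $\ext^2(T,T)=1$. The trace $\Ext^2(T,T)\to H^2(\cO_X)$ is injective, because $K_X$ has no base points. Thus $T$ is unobstructed \cite{M1}, \cite{Ar1}. We apply Lemma \ref{iso}, with $C^2=a=0$, to a complete family of deformations of $T$. It gives $2\leq b+1$, so the support moves. Hence $T$ deforms to a simple bundle on a smooth fiber, and $\gcd(\rho,\delta)=1$ by \cite{At}. An integer dividing $v$ divides $n$, and then $\rho$ and $\delta$. So $v$ is primitive. \qed

\section{Sharp bounds for trivial determinant}

Let $c_1=0$ and $r\geq2$. By Theorem \ref{ex}, stable sheaves exist exactly for $c_2>r$, and $\mu$-stable vector bundles exist exactly for $c_2\geq2r$.

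\begin{theorem}\label{sharp}
Assume that $c_1=0$, $r\geq2$ and $p_g\geq2$.
\begin{enumerate}
\item[(i)] For $c_2>r$, the space $\mv$ is irreducible of the expected dimension if and only if
$$c_2\geq r(p_g+1)\quad\text{and}\quad c_2>(r+1)p_g.$$
\item[(ii)] For $c_2\geq r(p_g+1)$, the moduli space of $\mu$-stable vector bundles is irreducible if and only if
$$rc_2-\lfloor c_2/2\rfloor>(r^2-1)p_g.$$
If the opposite strict inequality holds, it has a component of dimension greater than $d$.
\end{enumerate}
\end{theorem}

\proof We write $\ell=c_2$. The conditions in (i) are sufficient by Theorem \ref{irr}. For the converse, we use sheaves considered by Artamkin \cite{Ar2}, the kernels of general surjections from $\cO^{\oplus r}$ onto $\ell$ distinct points. A subspace of $\mathbb C^r$ of dimension $0<k<r$ maps nontrivially at $\ell-(r-k)>k\ell/r$ or more of the points, so the kernels are stable. They are not $\mu$-stable, and they form a family of dimension
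$$(r+1)\ell-(r^2-1)=d+(r-1)\big((r+1)p_g-\ell\big).$$
For $\ell<(r+1)p_g$ this exceeds $d$. For $\ell\geq(r+1)p_g$ we have $\ell>2r$, so the $\mu$-stable locus is open and nonempty. It then suffices to find a family of dimension at least $d$ outside this locus. The kernels provide one if $\ell=(r+1)p_g$.

The remaining range is $(r+1)p_g<\ell<re$. Put $k=re-\ell$ and $m=r-k$, so that $m\geq3$ and $\ell-me=k(e-1)$. The proof of Theorem \ref{irr} gives bundles $E'$ with invariants $(m,c_1=0,c_2=\ell)$ which have no proper nonzero saturated subsheaf of fiber slope zero. They depend on $d'=2m\ell-(m^2-1)e$ parameters, and $h^1(E')\geq k(e-1)$. Each $k$-dimensional subspace $U\subset H^1(E')$ defines an extension
$$0\to E'\to E\to\cO\otimes U\to0.$$
Let $E''\subset E$ be a proper nonzero saturated subsheaf of fiber slope zero, with $\mu_H(E'')\geq0$. Then $E''\cap E'$ is either $0$ or $E'$, and in both cases the image of $E''$ is $\cO\otimes U'$ for a subspace $U'\subset U$. The first case would split the extension over $U'$. In the second, $c_1(E'')=0$ and $\chi(E'')/\rk E''=e-\ell/\rk E''<\chi(E)/r$. So $E$ is stable but not $\mu$-stable. Since $E$ determines $(E',U)$, these bundles depend on at least
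$$d'+k^2(e-2)=d$$
parameters. This proves (i).

\vskip.1in

For (ii), let $E$ be a general vector bundle in a component which does not meet $\mv^\circ$. We keep the notation of \eqref{extra}, including the preliminary twist. Here $r_0=1$, so $L=\Phi(\cO_Z)$ is a line bundle, and $E_t\cong L_t^{\oplus r}$ for general $t$. Setting $\mathcal W=\big(\pi_\star(E^\vee\otimes L)\big)^\vee$, we obtain
$$0\to E\to L\otimes\pi^\star\mathcal W\to T\to0,$$
where $T$ is pure and supported on fibers. Let $T'$ be the part of $T$ lying over a smooth fiber $X_t$. Applying $\Phi^{-1}$ shows that $Y_t$ has multiplicity
$$\chi(\cO_Z,\Phi^{-1}(T'))=\chi(L,T')$$
in the support of $F$.

We claim that this multiplicity is at least $2$ if $T'\neq0$. The sheaf $T'\otimes L^{-1}$ is filtered by globally generated sheaves on $X_t$, and these have $\chi\geq0$. The first of them is $G=T_t\otimes L^{-1}$. As the fiber of $\mathcal W^\vee$ at $t$ injects into $\Hom(E_t,L_t)$, we have $\Hom(G,\cO_{X_t})=0$. So $\chi(G)=h^0(G)$. If this number were at most $1$, then $G$ would be a proper quotient of $\cO_{X_t}$, contradicting the purity of $T'$. The claim follows. Lemma \ref{lin}(i) now gives $b\leq\lfloor\ell/2\rfloor$, and \eqref{extra} becomes
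$$r\ell-\lfloor\ell/2\rfloor\leq(r^2-1)p_g.$$

Conversely, put $u=\lfloor\ell/2\rfloor\geq r$, and let $\mathcal W$ be the balanced bundle of rank $r$ and degree $u$ on $\PP^1$. Take line bundles $L_1,\ldots,L_u$ on distinct smooth fibers $X_{t_i}$, all of degree $2$, except that $L_u$ has degree $3$ if $\ell$ is odd. The kernel $E$ of a general surjection
$$\pi^\star\mathcal W\to\bigoplus L_i$$
is a vector bundle with $c_1=0$ and $c_2=\ell$.

Let $K_i$ be the kernel of $\mathcal W_{t_i}\to H^0(L_i)$, a general subspace of codimension at least $2$. If $E$ is not $\mu$-stable, there is a subbundle $\mathcal U\subset\mathcal W$, of rank $0<k<r$ and degree $j\geq0$, with $\mathcal U_{t_i}\subset K_i$ for at least $u-j$ indices. Since $\mathcal W/\mathcal U$ is ample, $j\leq u-r+k$. Since $\mathcal W$ is rigid, subbundles with these invariants depend on $ku-rj+k(r-k)$ parameters. Each incidence imposes at least $2k$ conditions on $K_i$. The number of conditions exceeds the number of parameters by at least
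$$k(u-r+k)+(r-2k)j\ \geq\ \min(k,r-k)\cdot(u-r+k)>0.$$
So $E$ is $\mu$-stable.

We have $\pi_\star E^\vee=\mathcal W^\vee$, so $E$ determines the quotient up to $\operatorname{Aut}\mathcal W$. Letting the points $t_i$, the bundles $L_i$ and the surjection vary, we obtain a family of dimension
$$2u+(r\ell-u)-(r^2-1)=d+(r^2-1)p_g-(r\ell-u).$$
Its members are trivial on the general fiber, so they lie outside $\mv^\circ$. If this dimension is at least $d$, they lie on a second component. \qed

\vskip.1in

For $r=2$, the inequality in (ii) follows from $c_2\geq2p_g+2$, in agreement with \cite{F1}. For $r\geq3$ we have $r(r-\frac12)<r^2-1$. Hence, for large $p_g$, there are components of excess dimension consisting generically of $\mu$-stable vector bundles with $c_2>r(p_g+1)$. An example is $r=3$, $p_g=22$, $c_2=70$.

Our existence criterion is complete only for $c_1\in\ZZ\sigma+\ZZ f$. For the other classes, which occur on surfaces of higher Picard rank, \eqref{mukai} and Theorem \ref{irr} leave a bounded range of $\ell$ undecided for each $n$.

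\begin{question}
For $c_1\notin\ZZ\sigma+\ZZ f$ and $n-\frac1n\leq\ell<n(p_g+1)$, is the nonemptiness of $\mv$ determined by $v$, the polarization, and the classes of the integral curves on $X$?
\end{question}

\begin{question}
How do the thresholds in Theorems \ref{irr} and \ref{ex} change as the polarization moves away from the fiber class?
\end{question}

\begin{thebibliography}{FMW}

\bibitem[Ar1]{Ar1} I. V. Artamkin, {\it On deformation of sheaves}, Math. USSR-Izv. 32 (1989), 663--668.

\bibitem[Ar2]{Ar2} I. V. Artamkin, {\it Deforming torsion-free sheaves on an algebraic surface}, Math. USSR-Izv. 36 (1991), 449--485.

\bibitem[At]{At} M. F. Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem[B]{B} T. Bridgeland, {\it Fourier-Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998), 115--133.

\bibitem[CH]{CH} I. Coskun, J. Huizenga, {\it Existence of semistable sheaves on Hirzebruch surfaces}, Adv. Math. 381 (2021), 107636.

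\bibitem[C]{Cox} D. Cox, {\it The Noether-Lefschetz locus of regular elliptic surfaces with section and $p_g\geq2$}, Amer. J. Math. 112 (1990), 289--329.

\bibitem[DL]{DL} J.-M. Dr\'ezet, J. Le Potier, {\it Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.

\bibitem[F1]{F1} R. Friedman, {\it Rank two vector bundles over regular elliptic surfaces}, Invent. Math. 96 (1989), 283--332.

\bibitem[F2]{F2} R. Friedman, {\it Vector bundles and $SO(3)$-invariants for elliptic surfaces}, J. Amer. Math. Soc. 8 (1995), 29--139.

\bibitem[FMW]{FMW} R. Friedman, J. Morgan, E. Witten, {\it Vector bundles over elliptic fibrations}, J. Algebraic Geom. 8 (1999), 279--401.

\bibitem[GL]{GL} D. Gieseker, J. Li, {\it Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. 9 (1996), 107--151.

\bibitem[G]{G} V. Ginzburg, {\it The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001), 511--519.

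\bibitem[HM]{HM} D. Hern\'andez Ruip\'erez, J. M. Mu\~noz Porras, {\it Stable sheaves on elliptic fibrations}, J. Geom. Phys. 43 (2002), 163--183.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[LN]{LN} H. Lange, P. Newstead, {\it Coherent systems on elliptic curves}, Internat. J. Math. 16 (2005), 787--805.

\bibitem[M1]{M1} S. Mukai, {\it Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[M2]{M2} S. Mukai, {\it On the moduli space of bundles on $K3$ surfaces I}, in Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem[O1]{O1} K. O'Grady, {\it Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. 123 (1996), 141--207.

\bibitem[O2]{O2} K. O'Grady, {\it Moduli of vector-bundles on surfaces}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 1, 1997; arXiv:alg-geom/9609015.

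\bibitem[R]{R} I. Reider, {\it Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[Y1]{Y1} K. Yoshioka, {\it Some notes on the moduli of stable sheaves on elliptic surfaces}, Nagoya Math. J. 154 (1999), 73--102.

\bibitem[Y2]{Y2} K. Yoshioka, {\it Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001), 817--884.

\bibitem[Y3]{Y3} K. Yoshioka, {\it Stability and Fourier-Mukai transforms on an elliptic surface}, arXiv:2604.26204.

\bibitem[Yu]{Yu} Y. Yuan, {\it Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.

\end{thebibliography}

\end{document}
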